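\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{bm}
\newcommand{\bk}{\bm{k}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bq}{\bm{q}}
\newcommand{\bs}{\bm{s}}
\newcommand{\bl}{\bm{l}}
\newcommand{\En}{{\cal E}}
\newcommand{\D}{{\rm d}}

\begin{document}

\title{Rigorous Bounds on the Energy and Magnetization of a Repulsive Fermi Gas in the ``Upper Branch''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent the molecule-free ``upper branch'' of a Fermi gas by a Hamiltonian that has the exact phase shifts of the contact interaction at every energy and no bound state. We then bound its many-body properties without approximation. The free energy never decreases with the scattering length, at any temperature or polarization. Pauli blocking, written as an operator inequality, gives lower bounds on the energy at strong coupling. At resonance, the ground state energy of the balanced gas lies between 1.578 and 1.588 times the ideal value, and the compressibility is 0.63 times the ideal value. The resonant gas is fully polarized by a tenth of the Zeeman field that polarizes the ideal gas, and its mean spin susceptibility at weak fields is enhanced more than thirtyfold. Spontaneous magnetization in zero field is not proved.
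\end{abstract}

\maketitle

A two-component Fermi gas with scattering length $a>0$ can be prepared without molecules. This metastable ``upper branch'' has been studied for its interaction energy \cite{Bourdel} and as a possible Stoner ferromagnet \cite{MIT}. Shenoy and Ho \cite{SH} described it by dropping the molecular pole from Gaussian fluctuation theory. They found an energy maximum before resonance, in conflict with Tan's adiabatic theorem \cite{Tan}. They also found a compressibility that vanishes at low temperature, and only a moderate spin susceptibility where the gas is stable.

Later theories disagree with each other at strong coupling. Let $\En_o$ be the energy density of the ideal gas. A zero temperature ladder summation gives a maximum of $1.62\En_o$ at $k_Fa=0.88$, and a paramagnet of energy $0.507\En_o$ at resonance \cite{He}. A large-$N$ theory, using another branch of the in-medium phase shift, avoids the maximum and gives a ferromagnet at resonance \cite{HLHH}. Monte Carlo studies find ferromagnetism beyond $k_Fa\approx0.8$--$0.9$ \cite{QMC}. They rely on trial wave functions, and the best repulsive pseudopotentials are fitted to the contact phase shift only for $k\lesssim k_F$ \cite{UPP}. None of these methods bounds its error near resonance. The rigorous energy formulas that we know of concern the dilute limit \cite{dilute}.

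Ref.~\cite{SH} set two requirements for a theory of the upper branch. It must give the scattering part $b_2^{sc}$ of the second virial coefficient, and it must give Galitskii's weak coupling expansion \cite{Gal}. Here we meet both with a Hamiltonian, and prove the following for it. ({\bf I}) The free energy and the ground state energy never decrease as $a$ grows. ({\bf II}) At resonance the ground state energy is within $0.53\%$ of that of the fully polarized gas. This fixes the compressibility to about the same accuracy. A weaker explicit bound holds for every $k_Fa$. ({\bf III}) At resonance and $T=0$ the magnetic response is large, and a weak field saturates the magnetization exactly.

{\em A Hamiltonian for the Upper Branch:}
We set $\hbar=k_B=2m=1$. The contact interaction scatters only in the $s$ wave, with phase shift $\eta(k)=-\arctan ka$. Its bound state has the radial function $e^{-r/a}$. The standard transformation that removes a bound state and preserves the phase shift \cite{Baye} gives the Eckart potential
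\begin{equation}
U(r)=-4\frac{\D^2}{\D r^2}\ln\int_0^r e^{-2r'/a}\D r'=\frac{4}{a^2\sinh^2(r/a)},
\label{U}
\end{equation}
which acts {\em in the $s$ wave only}. This is easily checked. The regular solution of $-2u''+Uu=2k^2u$ is
\begin{equation}
u(r)=\coth(r/a)\sin kr-ka\cos kr ,
\end{equation}
whose phase shift is $-\arctan ka$ for all $k$. There is no bound state because $U>0$.

Now take a periodic box of volume $\Omega$. For a pair of total momentum $\bq=2\bs$ and a real radial function $f$, let
\begin{equation}
b_{\bq}[f]=\sum_{\bk}f(k)\,c_{\bs-\bk\downarrow}\,c_{\bs+\bk\uparrow}.
\end{equation}
We define the upper branch by $H=H_o+V$, where
\begin{align}
H_o&=\sum_{\bp}p^2\hat n_{\bp},\qquad \hat n_{\bp}=\hat n_{\bp\uparrow}+\hat n_{\bp\downarrow},\nonumber\\
V&=\frac1\Omega\sum_{\bq}\int\!\D^3r\,U(r)\,b^\dagger_{\bq}[j_0(kr)]\,b_{\bq}[j_0(kr)].
\label{H}
\end{align}
The factor $j_0(kr)=\sin(kr)/kr$ projects on the $s$ wave.

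The Beth-Uhlenbeck formula gives $b_2=b_2^{sc}$ for all $a$ and $T$. Through order $(k_Fa)^3$, the low density expansion depends only on $a$, the effective range and the $p$-wave scattering volume \cite{Gal,HF}. The last two vanish here, as they do for the contact interaction. Both requirements are therefore met. Neither expansion is used below.

We write the total density as $n=k_F^3/3\pi^2=k_P^3/6\pi^2$, so that $E_F=k_F^2$ and $\En_o=\frac35nk_F^2$. The fully polarized Fermi sea has Fermi momentum $k_P$ and energy density $\En_P=k_P^5/10\pi^2=2^{2/3}\En_o$. Each $b_{\bq}[f]$ is a spin singlet, so $V$ annihilates the whole spin multiplet of this sea. For any spin populations, the ground state energy density thus obeys
\begin{equation}
\En\le\En_P .
\label{upper}
\end{equation}
``At resonance'' will mean $\Omega\to\infty$ followed by $a\to\infty$ \cite{limits}.

{\em Pauli Blocking as an Operator Inequality:}
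The anticommutation relations give
\begin{equation}
\big[b_{\bq}[f],b^\dagger_{\bq}[f]\big]=\sum_{\bk}f(k)^2(1-\hat n_{\bs+\bk\uparrow}-\hat n_{\bs-\bk\downarrow}).
\end{equation}
The last factor is the operator form of the Pauli blocking factor in ref.~\cite{SH}. Since $bb^\dagger\ge0$,
\begin{equation}
b^\dagger_{\bq}[f]\,b_{\bq}[f]\ \ge\ \sum_{\bp}f(|\bp-\bs|)^2\,(\hat n_{\bp}-1).
\label{Q}
\end{equation}
This is the two-hole positivity condition of density matrix theory \cite{GP}. It shows that pair repulsion penalizes any region of momentum space with more than {\em one} particle per momentum. Our method is to split $V$ into terms $b^\dagger b$, reduce each by a weight between 0 and 1, and apply Eq.~(\ref{Q}). The result is a one-body lower bound on $H$, to be compared with Eq.~(\ref{upper}). Positive operators have been used in a similar way to find ferromagnetic ground states on lattices \cite{KSV}.

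We first split $V$ over balls in momentum space, in the spirit of the real space decomposition of the Coulomb potential \cite{FL}. We use the Fourier transform
\begin{align}
\frac{r/a}{\sinh(r/a)}&=\int\!\D^3l\,\rho(l)\,e^{i\bl\cdot\bm r},\nonumber\\
\rho(l)&=\frac{\pi a^2}{8l}\frac{\sinh(\pi al/2)}{\cosh^3(\pi al/2)} .
\end{align}
Expanding at $r=0$ shows that $\rho$ is a probability density with $\int\D^3l\,\rho\,l^2=1/a^2$. An average over the direction of $\bm r$ gives
\begin{equation}
r\sqrt{U}\,j_0(kr)=2\int\!\D^3l\,\rho(l)\,j_0(|\bk-\bl|r).
\end{equation}
We also have, with $\Theta$ the step function,
\begin{align}
\int_0^\infty\!\! j_0(kr)j_0(k'r)\,\D r&=\frac{\pi}{2\max(k,k')}\nonumber\\
&=\frac\pi2\int_0^\infty\!\frac{\D K}{K^2}\Theta(K-k)\Theta(K-k').\nonumber
\end{align}
Inserting these in Eq.~(\ref{H}) gives the exact representation
\begin{align}
V&=\frac{8\pi^2}{\Omega}\sum_{\bq}\int_0^\infty\frac{\D K}{K^2}\,b^\dagger_{\bq}[f_K]\,b_{\bq}[f_K],\label{balls}\\
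f_K(k)&=\int\!\D^3l\,\rho(l)\,\Theta(K-|\bk-\bl|).\nonumber
\end{align}

It is useful to treat $gV$ with $\frac12<g\le1$. Choose weights $0\le\theta(s,K)\le g$ that vanish for $s+K>\Lambda$. Equations (\ref{Q}) and (\ref{balls}), with $\Omega^{-1}\sum_{\bq}\to\pi^{-3}\int\D^3s$, give
\begin{align}
H_o+gV&\ge\sum_{\bp}\big[p^2\hat n_{\bp}+w(p)(\hat n_{\bp}-1)\big]-\Omega\epsilon,\label{master}\\
w(p)&=\frac8\pi\int\!\D^3s\,\frac{\D K}{K^2}\,\theta\,\Theta(K-|\bp-\bs|).\label{w}
\end{align}
Here $\epsilon$ is the cost of replacing $f_K^2$ by $\Theta(K-k)$. A ball and its translate by $\bl$ differ on a volume of at most $2\pi K^2l$, and $|f_K^2-\Theta|\le2|f_K-\Theta|$. Hence $\int\D^3k\,|f_K^2-\Theta|\le4\pi K^2/a$. Using $\|\hat n_{\bp}-1\|\le1$ and $\int\D^3s\,\D K\,\theta\le\pi\Lambda^4/3$, we may take
\begin{equation}
\epsilon=\frac{4\Lambda^4}{3\pi^2a}+o(1)\qquad(\Omega\to\infty).
\end{equation}
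This vanishes at resonance.

If $w(p)$ were equal to $(k_P^2-p^2)_+$, where $x_+=\max(x,0)$, Eq.~(\ref{master}) would give exactly $\En_P$. We now construct weights that come close. Put $R=s+K$ and $t=s/R$, and take
\begin{equation}
\theta=\vartheta(R)\,(1-t)^2\varphi(t),\qquad \varphi=\frac1t\frac{\D^2(t\Gamma)}{\D t^2},
\label{theta}
\end{equation}
with $\vartheta(R)$ and $\Gamma(t)$ to be chosen. Equation (\ref{w}) becomes
\begin{equation}
w(p)=\frac8\pi\int_p^\infty\!\D R\,R\,\vartheta(R)\,I(p/R),
\end{equation}
where $I(x)$ is the integral of $\varphi$ over the ellipsoid $t+|\bm x-\bm t|<1$. Let $t_\pm=(1\pm x)/2$. A sphere of radius $t$ lies inside the ellipsoid for $t<t_-$ and outside it for $t>t_+$. In between, the fraction inside is $t_-(t_+-t)/xt$. Integrating by parts,
\begin{align}
\frac{I(x)}{4\pi}&=\int_0^{t_-}\!t\,(t\Gamma)''\D t+\frac{t_-}{x}\int_{t_-}^{t_+}\!(t_+-t)(t\Gamma)''\D t\nonumber\\
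&=\frac{1-x^2}{4x}\,\big[\Gamma(t_+)-\Gamma(t_-)\big].
\label{I}
\end{align}
With $y=2t-1$, we choose
\begin{equation}
\Gamma=\begin{cases}\frac12t^3,&t\le\frac12,\\[2pt]
\frac12(1-t)^3+\frac38(y+y^3+y^5+y^7),&t\ge\frac12.\end{cases}
\end{equation}
This function has two continuous derivatives, and Eq.~(\ref{I}) gives $I(x)=\frac{3\pi}{8}(1-x^8)$.

We must check that $0\le(1-t)^2\varphi\le1$. For $t\le\frac12$ this quantity is $6t(1-t)^2\le\frac89$. For $t\ge\frac12$ it is $3(1-y)^2D(y)/[8(1+y)]$, where
\[
D=2+8y+10y^2+20y^3+30y^4+42y^5+56y^6 .
\]
Substituting $y=z/(1+z)$ with $z\ge0$, we find
\begin{align}
&(1+z)^8\big[8(1+y)-3(1-y)^2D\big]\nonumber\\
&\quad=2+12z+40z^2+76z^3+60z^4\nonumber\\
&\qquad-34z^5-112z^6+120z^7+16z^8 .
\end{align}
The arithmetic-geometric mean inequality gives $34z^5\le17z^3+17z^7$ and $112z^6\le28z^3+84z^7$. The right side is therefore positive, as required.

Finally, let $\tau=1-1/(2g)$ and $\Lambda_1=\tau^{1/6}\Lambda$. Take $\vartheta=\frac12$ for $R<\Lambda_1$, $\vartheta=g$ for $\Lambda_1<R<\Lambda$, and $\vartheta=0$ beyond. From $w'(p)=-24p^7\int_p^\infty\vartheta R^{-7}\D R$ we get
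\begin{equation}
-\frac{w'(p)}{2p}=\begin{cases}1,&p<\Lambda_1,\\ 2g(1-p^6/\Lambda^6),&\Lambda_1<p<\Lambda,\end{cases}
\end{equation}
and $w=0$ for $p\ge\Lambda$. Equivalently,
\begin{equation}
w(p)=\overline{(R^2-p^2)_+}\,,
\label{wfinal}
\end{equation}
where the bar is an average over $\Lambda_1<R<\Lambda$ with probability density $12gR^5/\Lambda^6$. Thus $w$ has the desired shape, except that its radius is spread over a narrow interval. The two moments we need are
\begin{align}
\overline{R^2}&=A_g\Lambda^2,& A_g&=\tfrac32\,g\,(1-\tau^{4/3}),\nonumber\\
\overline{R^5}&=B_g\Lambda^5,& B_g&=\tfrac{12}{11}\,g\,(1-\tau^{11/6}).
\end{align}

\noindent{\em Summary of Results:}

\noindent{\em (A) Adiabatic theorem:} For all $T$, $a$, $N_\uparrow$, $N_\downarrow$ and $\Omega$, the free energy obeys
\begin{equation}
\frac{\partial F}{\partial(-1/a)}\ge0 .
\label{tan}
\end{equation}
Indeed, with $x=r/a$,
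\begin{equation}
\frac{\partial U}{\partial(-1/a)}=\frac8a\,\frac{x\coth x-1}{\sinh^2x}>0 .
\end{equation}
By Eq.~(\ref{H}), $H$ increases with $a$ as an operator. The min-max principle then shows that no energy level decreases. This gives Eq.~(\ref{tan}) and the same statement for the ground state energy. The energy at fixed entropy is the minimum of $\langle H\rangle$ over a set of states that does not depend on $a$, so it cannot decrease either. These are the quantities that enter Tan's theorem. We make no claim about the energy at fixed $T>0$.

The Hamiltonian (\ref{H}) has exact two-body scattering, exact Fermi statistics and no molecules. These three properties therefore do not imply the failure of the adiabatic theorem found in refs.~\cite{SH,He}.

\noindent{\em (B) Energy density $\En$:} For every $a>0$ and any spin populations, the ground state obeys
\begin{equation}
1.401-\frac{5}{2(k_Fa)^2}\ \le\ \frac{\En}{\En_o}\ \le\ 2^{2/3}.
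\label{finite}
\end{equation}
At resonance this sharpens to $0.9947\,\En_P\le\En\le\En_P$, so that
\begin{equation}
1.578<\xi\equiv\En/\En_o<1.588 .
\label{xi}
\end{equation}
No form is assumed for the ground state. It may be paired, inhomogeneous or magnetized in any direction. The lower bound in Eq.~(\ref{finite}) exceeds the ideal value for $k_Fa>2.5$ and reaches $1.30$ at $k_Fa=5$.

To prove Eq.~(\ref{xi}), note that Eq.~(\ref{wfinal}) gives $p^2+w(p)\ge\overline{R^2}$ and $\int w\,\D^3p/(2\pi)^3=\overline{R^5}/15\pi^2$. At resonance, Eq.~(\ref{master}) then gives, in any state,
\begin{equation}
\frac{\langle H_o+gV\rangle}{\Omega}\ge A_g\Lambda^2n-\frac{B_g\Lambda^5}{15\pi^2}=\frac{A_g^{5/3}}{B_g^{2/3}}\,\En_P ,
\label{gbound}
\end{equation}
where we chose $\Lambda^3=k_P^3A_g/B_g$. For $g=1$ we have $A_1=0.90472\ldots$ and $B_1=0.78478\ldots$, and the coefficient of $\En_P$ exceeds $0.9947$.

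Almost all of this energy is kinetic. For $g=\frac34$ the coefficient in Eq.~(\ref{gbound}) exceeds $0.9876$. Writing $H_o=4(H_o+\frac34V)-3H$ and using Eq.~(\ref{upper}), we find for the resonant ground state
\begin{equation}
\langle H_o\rangle/\Omega>0.95\,\En_P>1.5\,\En_o .
\end{equation}

To prove Eq.~(\ref{finite}) we use a single pair function, as in coherent state bounds \cite{Lieb}. Let $\phi(r)$ be real and normalized, with Fourier transform $\tilde\phi(k)=\int\D^3r\,\phi\,j_0(kr)$. The Cauchy-Schwarz inequality applied to Eq.~(\ref{H}) gives
\begin{equation}
V\ge\frac\lambda\Omega\sum_{\bq}b^\dagger_{\bq}[\tilde\phi]\,b_{\bq}[\tilde\phi],\qquad\frac1\lambda=\int\!\D^3r\,\frac{\phi^2}{U}.
\end{equation}
Suppose that $8\lambda=k_P^2$. We weight each term by $(1-s^2/k_P^2)_+$ and apply Eq.~(\ref{Q}). Up to $o(\Omega)$, this gives $V\ge\sum_{\bp}v(p)(\hat n_{\bp}-1)$ with
\begin{align}
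v(p)&=\int\!\frac{\D^3s}{(2\pi)^3}\,(k_P^2-s^2)_+\,\tilde\phi(|\bp-\bs|)^2\nonumber\\
&\ge k_P^2-p^2-\langle k^2\rangle_\phi .
\end{align}
Since $\int v\,\D^3p/(2\pi)^3=k_P^5/15\pi^2$, we obtain
\begin{equation}
\En\ge\En_P-n\langle k^2\rangle_\phi .
\end{equation}
Now take $r\phi\propto u=\sinh x/\cosh^\beta x$, with $x=r/a$ and $\beta>2$. It satisfies $u_{xx}/u=(\beta-1)^2-\beta(\beta+1)/\cosh^2x$. All the integrals needed are beta functions,
\[
\int_0^\infty\frac{\sinh^{2j}x}{\cosh^{2\beta}x}\,\D x=\tfrac12\,{\rm B}(j+\tfrac12,\beta-j),
\]
and they give
\begin{equation}
\lambda=\frac{8(\beta-2)}{3a^2},\quad
\langle k^2\rangle_\phi=\frac{(\beta-1)(3\beta+1)}{(2\beta+1)a^2}.
\end{equation}
The condition $8\lambda=k_P^2$ fixes $\beta=2+3k_P^2a^2/64$. Then $\langle k^2\rangle_\phi<3(\beta-1)/(2a^2)=9k_P^2/128+3/(2a^2)$. Hence $\En\ge\frac{113}{128}\En_P-3n/(2a^2)$, which implies Eq.~(\ref{finite}).

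\noindent{\em (C) Compressibility $\kappa$:} For the balanced gas at $T=0$, dimensional analysis makes $\En/\En_o$ a function of $k_Fa$ alone. By (A) and Eq.~(\ref{upper}) this function is monotonic and bounded, so its limit $\xi$ exists and does not depend on $n$. At resonance $\kappa=\partial n/\partial\mu$ therefore equals $\kappa_o/\xi$, where $\kappa_o$ is the ideal value. This gives
\begin{equation}
0.629<\kappa/\kappa_o<0.634 .
\end{equation}
The compressibility is positive and finite at a point that lies in the low temperature, near resonant regime where the theory of ref.~\cite{SH} loses stability.

\noindent{\em (D) Spin susceptibility $\chi$:} Add a Zeeman term $-h(N_\uparrow-N_\downarrow)$ with $h>0$, at fixed $n$. Let $\zeta=(n_\uparrow-n_\downarrow)/n$ be the polarization of a ground state. At resonance,
\begin{align}
\zeta&=1&&\text{for }2h\ge0.096\,k_P^2,\label{sat}\\
\zeta&\ge1-0.0051\,E_F/h&&\text{for all }h>0.\label{weak}
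\end{align}
The ideal gas saturates only at $2h=k_P^2$.

To prove Eq.~(\ref{sat}), take $g=1$ and $\Lambda=k_P$, and write $w=(k_P^2-p^2)_+-d(p)$. By Eq.~(\ref{wfinal}), $0\le d\le(1-A_1)k_P^2$. We also have $1-\hat n_{\bp}\ge-\hat n_{\bp\downarrow}$ and $p^2+(k_P^2-p^2)_+\ge k_P^2$. At resonance, Eq.~(\ref{master}) thus gives, in any state,
\begin{equation}
\frac{\langle H\rangle}{\Omega}-hn\zeta\ \ge\ \En_P-hn+\big[2h-(1-A_1)k_P^2\big]n_\downarrow .
\end{equation}
The polarized sea attains $\En_P-hn$, and $1-A_1<0.096$. A ground state must therefore have $n_\downarrow=0$. For Eq.~(\ref{weak}), the same comparison with Eq.~(\ref{gbound}) gives $hn(1-\zeta)\le0.0053\,\En_P<0.0051\,nE_F$.

At $h=0.011E_F$, Eq.~(\ref{weak}) gives $\zeta>0.53$, whereas the ideal gas has $\zeta\le3h/(2E_F)=0.0165$. The mean of $\chi$ over $0\le h\le0.011E_F$, counting any jump in $\zeta$, is more than 30 times the Pauli value. This supports the ferromagnetism predicted in refs.~\cite{HLHH,QMC} but does not prove it. The spread of $R$ in Eq.~(\ref{wfinal}) leaves a small gap between our upper and lower bounds, and so leaves the limit $h\to0$ open.

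Results (A)--(D) are equilibrium statements about the Hamiltonian (\ref{H}). They do not describe the decay of a real gas into molecules, which is fast near resonance \cite{MIT}. Like every definition of the upper branch, Eq.~(\ref{H}) also involves a choice, since interactions with equal phase shifts can have different many-body energies \cite{RST}. The mechanism behind (B)--(D), however, is not special to this choice. Consider any state of the original contact gas in which no pair occupies the vacuum bound state $\phi_b$, so that every $b_{\bq}[\tilde\phi_b]$ annihilates it. Equation (\ref{Q}) then gives, for every $\bs$,
\begin{equation}
\sum_{\bp}\frac{\langle\hat n_{\bp\uparrow}+\hat n_{\bp\downarrow}\rangle-1}{(1+a^2|\bp-\bs|^2)^2}\le0 .
\end{equation}
After averaging over momenta on the scale $1/a$, such a state has at most one particle per momentum. Near resonance, the absence of molecules thus imposes the Pauli principle of spinless fermions on the averaged momentum distribution.

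\begin{thebibliography}{99}
\bibitem{Bourdel} T.~Bourdel {\em et al.}, Phys. Rev. Lett. {\bf 91}, 020402 (2003).
\bibitem{MIT} G.-B.~Jo {\em et al.}, Science {\bf 325}, 1521 (2009); C.~Sanner {\em et al.}, Phys. Rev. Lett. {\bf 108}, 240404 (2012).
\bibitem{SH} V.~B.~Shenoy and T.-L.~Ho, Phys. Rev. Lett. {\bf 107}, 210401 (2011); arXiv:1106.0960.
\bibitem{Tan} S.~Tan, Ann. Phys. {\bf 323}, 2971 (2008).
\bibitem{He} L.~He, Phys. Rev. A {\bf 90}, 053633 (2014); arXiv:1405.5242.
\bibitem{HLHH} L.~He, X.-J.~Liu, X.-G.~Huang, and H.~Hu, Phys. Rev. A {\bf 93}, 063629 (2016); arXiv:1412.2412.
\bibitem{QMC} S.~Pilati, G.~Bertaina, S.~Giorgini, and M.~Troyer, Phys. Rev. Lett. {\bf 105}, 030405 (2010); S.-Y.~Chang, M.~Randeria, and N.~Trivedi, Proc. Natl. Acad. Sci. {\bf 108}, 51 (2011).
\bibitem{UPP} P.~O.~Bugnion, P.~L\'opez R\'ios, R.~J.~Needs, and G.~J.~Conduit, Phys. Rev. A {\bf 90}, 033626 (2014); arXiv:1407.0040.
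\bibitem{dilute} E.~H.~Lieb, R.~Seiringer, and J.~P.~Solovej, Phys. Rev. A {\bf 71}, 053605 (2005); E.~L.~Giacomelli, C.~Hainzl, P.~T.~Nam, and R.~Seiringer, arXiv:2505.22340.
\bibitem{Gal} V.~M.~Galitskii, Sov. Phys. JETP {\bf 7}, 104 (1958).
\bibitem{Baye} D.~Baye, Phys. Rev. Lett. {\bf 58}, 2738 (1987); D.~Baye, J.-M.~Sparenberg, A.~M.~Pupasov-Maksimov, and B.~F.~Samsonov, arXiv:1401.0439. The transformation and the potential (\ref{U}) are well known in two-body scattering theory. Such potentials are used in nuclear few-body problems to remove forbidden states.
\bibitem{HF} H.-W.~Hammer and R.~J.~Furnstahl, Nucl. Phys. A {\bf 678}, 277 (2000).
\bibitem{limits} $H$ is the Friedrichs extension of the nonnegative form (\ref{H}) on states built from finitely many plane waves. We define $\En$ as the lower limit of the energy density as $\Omega\to\infty$. The bounds hold for every limit point. At fixed $a$, the functions $f_K$ and $\tilde\phi$ are smooth and decay exponentially, $f_K=O(K^3)$ at small $K$, and the weights are piecewise continuous with bounded support. Replacing momentum sums by integrals therefore changes the operator bounds by $o(\Omega)$, uniformly in the state, because $\|\hat n_{\bp}-1\|\le1$.
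\bibitem{GP} C.~Garrod and J.~K.~Percus, J. Math. Phys. {\bf 5}, 1756 (1964).
\bibitem{KSV} R.~Strack and D.~Vollhardt, Phys. Rev. Lett. {\bf 72}, 3425 (1994); M.~Kollar, R.~Strack, and D.~Vollhardt, Phys. Rev. B {\bf 53}, 9225 (1996).
\bibitem{FL} C.~Fefferman and R.~de la Llave, Rev. Mat. Iberoam. {\bf 2}, 119 (1986).
\bibitem{Lieb} E.~H.~Lieb, Rev. Mod. Phys. {\bf 53}, 603 (1981).
\bibitem{RST} E.~Ruiz Arriola, S.~Szpigel, and V.~S.~Tim\'oteo, arXiv:1712.05931.
\end{thebibliography}
\end{document}
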